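\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumptions}
\numberwithin{equation}{section}

\title{Rough local diffusions:\\ a sharp criterion for regularity and shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

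\begin{document}
\maketitle

\begin{abstract}
We study nonlinear Fokker-Planck equations with a rough common noise whose coefficients depend on the value of the density at the position of the particle. In every dimension, and for every H\"older exponent of the driver, we prove that a smooth solution can break down only at a time singled out by an integral test of Petrovsky type on the driving path. For monotone drivers the test is necessary and sufficient. For fractional Brownian noise the threshold is $H=\frac12$. If $H\ge\frac12$, almost every path gives global smooth solutions for all equations and all data at once. If $H<\frac12$, shocks form although the diffusion is uniformly elliptic.

\bigskip
MSC Classification Numbers: 60L50, 60H15, 35K59, 35B65, 35B44.
\end{abstract}

\tableofcontents

\section{Introduction}

A particle in a crowded medium responds to the concentration in its immediate neighbourhood. If the medium is also stirred by a noise $B$ which all particles share, a natural model is
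$$
dX^i_t=b(X^i_t,\varrho^i_t)\,dt+\sigma(X^i_t,\varrho^i_t)\,dW^i_t+\beta(X^i_t,\varrho^i_t)\circ dB_t,\qquad \varrho^i_t=\frac1n\sum_{j=1}^nK_\eps(X^i_t-X^j_t),
$$
where $K_\eps$ is a mollifier of range $\eps$. For fixed $\eps$ the limit $n\to\infty$ is a nonlocal Fokker-Planck equation. Coghi and Nilssen \cite{CN} showed, for $\beta$ linear in the measure, that such an equation can be solved one noise path at a time. One may replace $B$ by any geometric rough path $\bZ$ of H\"older exponent above $\frac13$, and the solution is global.

We ask what remains of this pathwise theory when the interaction is local. Letting formally $\eps\to0$ gives
\begin{equation}\label{FP}
\partial_t\rho=\tfrac12\Tr\nabla^2\big(\sigma\sigma^T(x,\rho)\rho\big)-\Div\big(b(x,\rho)\rho\big)-\Div\big(\beta_k(x,\rho)\rho\big)\dot\bZ^k,
\end{equation}
which we pose on the torus $\T^d$. Its Lagrangian counterpart is
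\begin{equation}\label{MKV}
dx_t=b(x_t,\rho_t(x_t))\,dt+\sigma(x_t,\rho_t(x_t))\,dW_t+\beta_k(x_t,\rho_t(x_t))\,d\bZ^k_t,\qquad \mathcal L(x_t)=\rho_t(x)\,dx .
\end{equation}
We take these equations as our starting point and do not justify the limit.

The noise in \eqref{FP} is a nonlinear conservation law, so it tends to produce shocks. During a time $h$ it moves the level sets of $\rho$ against each other by the size of an increment of $Z$, while the diffusion spreads them by $\sqrt h$. The outcome is therefore governed by
$$
\omega_T(h):=\sup_{T-h\le t\le T}|\bZ_{tT}| .
$$
We call $T>0$ a \emph{singular time} of $\bZ$ if
\begin{equation}\label{test}
\int_0^T\exp\Big(-K\,\frac{\omega_T(h)^2}{h}\Big)\frac{dh}{h}<\infty\qquad\text{for some }K<\infty,
\end{equation}
and a \emph{regular time} otherwise. Our main result reads as follows.

\begin{theorem*}[see Corollary \ref{cor:FP} and Theorems \ref{thm:MKV}, \ref{thm:monotone} and \ref{thm:fbm}]
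Let $\bZ$ be a geometric $\alpha$-H\"older rough path, $\alpha\in(0,1)$. Let \eqref{FP} have smooth, uniformly parabolic coefficients as in Assumptions \ref{asm:FP}, and let $\rho_0$ be a smooth probability density.
\begin{enumerate}
\item[(i)] There is a unique maximal smooth solution, and its lifetime is either infinite or a singular time of $\bZ$. For $\alpha\in(\frac13,\frac12]$ it is the law of the unique solution of \eqref{MKV}.
\item[(ii)] A monotone real-valued path gives global smooth solutions for all coefficients and data if and only if it has no singular time.
\item[(iii)] Let $Z$ be a fractional Brownian motion. If $H\ge\frac12$, then outside one null set all these equations have global smooth solutions for all data. If $H<\frac12$, then for the Burgers equation with any positive viscosity there are smooth data which blow up with probability arbitrarily close to one.
\end{enumerate}
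\end{theorem*}

The regularity statement holds for general quasilinear parabolic equations with quasilinear first order noise, in conservation form or not (Theorem \ref{thm:global}). It cannot follow from an estimate in the usual rough path norms. Indeed, by (ii) blow-up occurs for a path of bounded variation with modulus of continuity $\sqrt{h\log\log(1/h)}$, which is better than that of Brownian motion. Brownian paths escape because at \emph{every} time they are of diffusive size on infinitely many scales.

Let us describe the proof. The noise moves the graph of $\rho$ by a flow on $\T^d\times\R$. Undoing this flow removes the noise, but the resulting surface may fold over itself, and it solves a uniformly parabolic equation only where its slope is not too large. This property alone gives no regularity, since it is shared by two parallel horizontal planes. We use one more fact: the flow maps the surface back to a graph. By a volume count, its nearly horizontal low part and its nearly horizontal high part cannot both cover most of a ball whose radius is large compared with the displacement. Wherever the low part is missing, a concave function of the Lipschitz envelope of the surface gives a \emph{strict} supersolution. This yields a decay of the oscillation with the Gaussian factor in \eqref{test}. Once the oscillation is small at a single good scale, an improvement of flatness shows that there are no folds and bounds the gradient.

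\subsubsection*{Existing literature}
The nonlocal theory of \cite{CN} was extended to nonlinear dependence on the measure in \cite{FHL25,BFS}, by means of the rough stochastic differential equations of \cite{FHL}. These works need coefficients which are regular in a Wasserstein metric, and this excludes \eqref{FP}. For local interactions without common noise see \cite{Oe,BR}. Nonlocal to local limits for stochastic conservation laws are studied in \cite{GeG}.

Conservation laws with rough flux have a theory of entropy and kinetic solutions, see \cite{LPS,DGHT} and, with diffusion, \cite{GS,FG}. Such solutions may be discontinuous. Fractional Sobolev regularity caused by the noise is proved in \cite{ChG}. The closest pathwise result on gradients is due to Gassiat and Gess \cite{GG}. For a quadratic Hamiltonian and one signal, which in dimension one corresponds to the Burgers flux, they bound derivatives by solutions of reflected equations. For \emph{linear} transport noise, quasilinear rough equations are treated in \cite{Ho}, and global regular solutions with Brownian noise are constructed in \cite{ASV}. Almost sure continuity at a given point for It\^o equations with measurable gradient noise is proved in \cite{DG} by martingale methods.

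Several of our tools are borrowed. Removing the noise by characteristics in $\T^d\times\R$ underlies \cite{LPS}, and local classical solutions of rough PDEs are built from characteristics in \cite{BKMZ}. Regularity for equations which are elliptic only near flat solutions is due to Savin \cite{Sa}, and to Wang \cite{Wa} in the parabolic case. Section \ref{sec:flat} follows their scheme. We also use a lower bound of Krylov-Safonov type from \cite{Kr} and Molchan's persistence exponent \cite{Mo}. The integral \eqref{test} is a version of Petrovsky's test for boundary points of the heat equation \cite{Pe}. Loss of continuity for linear equations with a prescribed supercritical drift is shown in \cite{SVZ}.

\subsubsection*{Main contributions}
The first contribution is a deterministic gradient estimate for large solutions of parabolic equations with nonlinear rough transport. It rests on an oscillation estimate for folded surfaces, Proposition \ref{prop:osc}. The second is the matching construction of shocks. To our knowledge, neither a sharp criterion on the path nor the breakdown of uniformly parabolic equations for every $H<\frac12$ was known. For paths which are not monotone we do not claim that every singular time produces a shock.

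\subsubsection*{Structure of the paper}
Section \ref{sec:notation} collects the results that we quote. Section \ref{sec:local} contains the local theory. The estimates for folded surfaces are proved in Section \ref{sec:sheets} and applied in Section \ref{sec:global}. Section \ref{sec:MKV} treats \eqref{MKV}, and Section \ref{sec:shocks} proves sharpness. Two facts on sample paths are proved in the appendix.

\section{Notations and preliminary results}\label{sec:notation}

Functions on $\T^d=\R^d/\mathbb Z^d$ are identified with periodic functions on $\R^d$. Repeated indices are summed, and $A:S=\Tr(AS)$ for symmetric matrices. Unnumbered constants $c,C$ may change from line to line.

\subsection{Rough paths and flows}
Fix $\alpha\in(0,1)$ and put $N=\lfloor1/\alpha\rfloor$ and $\zeta=(N+1)\alpha\in(1,1+\alpha]$. A geometric $\alpha$-H\"older rough path is a family $\bZ=(Z^w_{st})$ indexed by the words $w$ of length $1\le|w|\le N$ in a finite alphabet. On compact intervals it is required to be a limit of iterated integrals of smooth paths in the norms $\sup|Z^w_{st}|/|t-s|^{\alpha|w|}$. A real-valued H\"older path defines such a family for every $\alpha$ below its exponent. We set $|\bZ_{st}|=\sum_w|Z^w_{st}|$. For $\alpha\ge\frac14$ the terms with $|w|\ge2$ are $O(|t-s|^{1/2})$, so only the first level matters in \eqref{test}.

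Vector fields of class $C_b^\infty$ on $\T^d\times\R$, driven by $\bZ$, generate a flow of smooth diffeomorphisms $\Phi_{s,t}$, with $\Phi_{t,s}=\Phi_{s,t}^{-1}$. For every $l$, and $s<t$ in a compact interval, the following holds.
\begin{enumerate}
\item[(F1)] $\|\Phi_{s,t}-\mathrm{id}\|_{C^l}+\|\Phi_{t,s}-\mathrm{id}\|_{C^l}\le C_l(|\bZ_{st}|+|t-s|)$.
\item[(F2)] There is a Lipschitz path of length at most $C|t-s|^\alpha$ whose iterated integrals are the $Z^w_{st}$. The diffeomorphism it generates is within $C_l|t-s|^\zeta$ of $\Phi_{s,t}$ in $C^l$.
\item[(F3)] The flow depends continuously on $\bZ$ in $C^l$, and the constants are locally uniform in $\bZ$.
\end{enumerate}
These are Chow's theorem and the Euler and continuity estimates, applied to the flow and its derivatives. See \cite[Chapters 7, 10 and 11]{FV}.

\subsection{Parabolic equations}\label{sec:classical}
Let $A(t,y,\eta,p)$ be uniformly elliptic. Let $A$ and $F(t,y,\eta,p)$ be smooth in $(y,\eta,p)\in\T^d\times\R\times\R^d$, with all these derivatives H\"older continuous in $t$, and let $(A,F)=(\Id,0)$ for large $|\eta|+|p|$. Then on a compact interval $I$ the equation
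$$
\partial_tv=A(t,y,v,\nabla v):\nabla^2v+F(t,y,v,\nabla v)
$$
has a unique solution $v\in C^1(I;C^\infty(\T^d))$ for each smooth initial value. Its norms are bounded in terms of the data, and the comparison principle holds. Indeed, the maximum principle bounds $v$ and $\nabla v$, and the H\"older gradient estimate and Schauder theory do the rest \cite[Chapters IV, VIII and XII]{Li}.

Fix $\lambda\in(0,1]$ and let $\cM(S)=\inf\{A:S\mid \frac\lambda2\Id\le A\le\frac2\lambda\Id\}$. For lower semicontinuous $w$, the inequality $\partial_tw-\cM(\nabla^2w)\ge F$ is meant in the viscosity sense: it holds at $(t,y)$ for each $C^{1,2}$ function which touches $w$ from below at $(t,y)$ among nearby points with times $\le t$. Such a $w$ can be compared with classical subsolutions.

\begin{theorem}[Krylov \cite{Kr}]\label{thm:Krylov}
For $q>0$ there is $c=c(q,d,\lambda)>0$ with the following property. Let $D\subset(-2,-1)\times B_1$ be open with $|D|\ge q$. Let $w\ge0$ be lower semicontinuous on $[-2,0]\times\bar B_2$, with $\partial_tw-\cM(\nabla^2w)\ge1_D$ in $(-2,0]\times B_2$. Then $w(0,0)\ge c$.
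\end{theorem}

In \cite{Kr} this bound is proved for strong supersolutions of linear equations with measurable coefficients. To get the form above, take $F\in C_c^\infty(D;[0,1])$ equal to $1$ on a set of measure $q/2$. Solve $\partial_t\psi-\cM(\nabla^2\psi)=F$ with zero data on the parabolic boundary. By the Evans-Krylov theorem $\psi$ is classical in the interior, so it solves such a linear equation, and $0\le\psi\le w$ by comparison.

\section{Quasilinear rough PDEs}\label{sec:local}

We work with the more general equation
\begin{equation}\label{RPDE}
\partial_tu=Lu+G_k(u)\dot\bZ^k,
\end{equation}
where
$$
Lu=a(x,u):\nabla^2u+f(x,u,\nabla u),\qquad G_k(u)=g_k(x,u)-V_k(x,u)\cdot\nabla u .
$$

\begin{assumption}\label{asm}
The functions $a,V_k,g_k$ belong to $C_b^\infty(\T^d\times\R)$, and $a$ is symmetric with $\lambda\Id\le a\le\lambda^{-1}\Id$. The function $f$ is smooth and $|f(x,\xi,p)|\le C(1+|p|^2)$.
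\end{assumption}

These assumptions are in force whenever we consider \eqref{RPDE}. For longer words put $G_{kw}(u)=DG_w(u)[G_k(u)]$. As in \cite{CN}, solutions are defined by a local expansion.

\begin{definition}\label{def:sol}
A solution on an interval $I$ is a path $u\in C(I;C^\infty(\T^d))$ such that
$$
u^\natural_{st}:=u_t-u_s-\int_s^tLu_r\,dr-\sum_wG_w(u_s)Z^w_{st}
$$
is $O(|t-s|^\zeta)$ in every $C^l$, uniformly on compact subintervals.
\end{definition}

\subsection{Removing the noise}
Let $\Phi$ be the flow of the characteristic system $dx=V_k(x,\xi)\,d\bZ^k$, $d\xi=g_k(x,\xi)\,d\bZ^k$. If $\|\Psi-\mathrm{id}\|_{C^1}(1+\|\nabla\phi\|_\infty)$ is small, a diffeomorphism $\Psi$ maps the graph of $\phi$ to the graph of a function, which we denote by $\Psi_*\phi$.

\begin{lemma}\label{lem:expansion}
A path $u\in C(I;C^\infty)$ is a solution if and only if, in every $C^l$ and locally uniformly,
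\begin{equation}\label{split}
u_t=(\Phi_{s,t})_*u_s+\int_s^tLu_r\,dr+O(|t-s|^\zeta)\qquad\text{as }t-s\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Transport the graph of $u_s$ along the short path $z$ given by (F2). By the method of characteristics this gives a classical solution of $\partial_r\phi=G_k(\phi)\dot z^k$, bounded in every $C^l$. Inserting this equation into itself $N$ times shows that its final value is $u_s+\sum_wG_w(u_s)Z^w_{st}+O(|t-s|^\zeta)$. By (F2) and the implicit function theorem, the final value is also $(\Phi_{s,t})_*u_s+O(|t-s|^\zeta)$.
\end{proof}

Fix a base time $t_*$ and write $\Psi_t=\Phi_{t_*,t}=(X_t,\Xi_t)$, as a function of $z=(y,\eta)\in\R^d\times\R$. Suppose that $\|\Psi_t-\mathrm{id}\|_{C^2}\le\delta$ for $t\in I$. For $p\in\R^d$ with $\delta(1+|p|)\le c_0$ define
$$
J=\nabla_yX+\partial_\eta X\otimes p,\qquad q=J^{-T}(\nabla_y\Xi+\partial_\eta\Xi\,p),\qquad n=\partial_\eta\Xi-q\cdot\partial_\eta X .
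$$
Let $S$ be the matrix of the quadratic form $e\mapsto(D^2\Xi-q\cdot D^2X)[(e,p\cdot e),(e,p\cdot e)]$, and set
$$
\tilde a=J^{-1}a(X,\Xi)J^{-T},\qquad\tilde f=n^{-1}\big(\tilde a:S+f(X,\Xi,q)\big).
$$
For small $c_0$ we have $|J-\Id|+|n-1|\le C\delta(1+|p|)$ and $|S|\le C\delta(1+|p|)^3$. We can thus fix $c_0\in(0,1)$ such that
\begin{equation}\label{bounds}
\begin{gathered}
\tfrac\lambda2\Id\le\tilde a\le\tfrac2\lambda\Id,\qquad|\tilde a-a(y,\eta)|\le C\delta(1+|p|),\\
|\tilde f|\le C(1+|p|^2),\qquad|q|\le C(1+|p|).
\end{gathered}
\end{equation}
The transformed equation is
\begin{equation}\label{PDE}
\partial_tv=\tilde a(t,y,v,\nabla v):\nabla^2v+\tilde f(t,y,v,\nabla v).
\end{equation}

\begin{lemma}\label{lem:transform}
(i) Let $u$ be a solution on $I$ and let $\Sigma=\{(t,z):\Psi_t(z)\in\operatorname{graph}u_t\}$, with time slices $\Sigma_t$. Near each point where the tangent plane of $\Sigma_t$ is not vertical, $\Sigma$ is the graph of a function $v(t,y)$ which is $C^1$ in $t$ and smooth in $y$. This function satisfies \eqref{PDE} wherever $\delta(1+|\nabla v|)\le c_0$, and there $\nabla u_t(X_t)=q$.

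(ii) If $v\in C^1(I;C^\infty(\T^d))$ solves \eqref{PDE} and $\delta(1+|\nabla v|)\le c_0$ everywhere, then $u_t=(\Psi_t)_*v_t$ is a solution.
\end{lemma}
\begin{proof}
(i) The set $\Sigma$ is the zero set of $F(t,z)=\Xi_t(z)-u_t(X_t(z))$. Where $\partial_\eta F\ne0$, the implicit function theorem gives a local graph $v$ whose $y$-derivatives are all continuous. For $z\in\Sigma_s$, the point $\Psi_t(z)=\Phi_{s,t}\Psi_s(z)$ lies on the graph of $(\Phi_{s,t})_*u_s$. By \eqref{split},
$$
F(t,z)=-(t-s)Lu_s(X_s(z))+o(t-s).
$$
Hence $v$ has the continuous right derivative $\partial_tv=Lu(X)/\partial_\eta F$, and so it is $C^1$ in $t$. Now differentiate $u(X(y,v(y)))=\Xi(y,v(y))$ twice. With $p=\nabla v$ we find $\nabla u(X)=q$, hence $\partial_\eta F=n$, and $J^T\nabla^2u(X)J=n\nabla^2v+S$. This gives \eqref{PDE}.

(ii) We have $u_t-(\Phi_{s,t})_*u_s=\int_s^t\partial_r[(\Psi_t)_*v_r]\,dr$. At the point $X_t(y,v_r(y))$ the integrand equals $n\,\partial_rv_r(y)$, with $n$ computed from $\Psi_t$. By the identities above it is $Lu_r$ when $t=r$, so by (F1) it is $Lu_r+O(|t-s|^\alpha)$ in every $C^l$. Since $\zeta\le1+\alpha$, we obtain \eqref{split}.
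\end{proof}

\subsection{Local well-posedness}
\begin{proposition}\label{prop:local}
For $u_0\in C^\infty(\T^d)$ there is a unique maximal solution, defined on $[0,T^*)$. Ordered data give ordered solutions. If $T^*<\infty$, then $u$ is bounded on $[0,T^*)$ and $\nabla u$ is not. If $\bZ^n\to\bZ$ and $T<T^*$, then the solutions $u^n$ exist on $[0,T]$ for large $n$ and converge to $u$ in $C([0,T];C^\infty)$, with uniform bounds on the remainders.
\end{proposition}
\begin{proof}
Given $M$, take an interval around $t_*$ so short that $\delta(M+3)\le c_0$. Let $\chi(\eta,p)$ be a cutoff equal to $1$ for $|\eta|+|p|\le M+1$ and to $0$ for $|\eta|+|p|\ge M+2$. Replace $(\tilde a,\tilde f)$ by $(\chi\tilde a+(1-\chi)\Id,\chi\tilde f)$. By Section \ref{sec:classical}, the truncated equation is solvable on the whole interval.

With $t_*=0$ and $M=\|u_0\|_{C^1}$ the truncation is inactive for a short time, so Lemma \ref{lem:transform}(ii) gives local existence. By part (i), any two solutions are transformed, near any given time, into solutions of one truncated equation. This gives uniqueness and comparison.

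Suppose $T^*<\infty$, take $t_*=T^*$, and restrict to times for which $\delta\le c_0$. At a highest point of $\Sigma_t$ we have $\nabla v=0$ and $\nabla^2v\le0$, so $\partial_tv\le C$. Thus the maximal height grows at most linearly. The minimal height is treated in the same way, and so $u$ is bounded. If $\nabla u$ were also bounded, then near $T^*$ the set $\Sigma$ would be the graph of a function $v$ bounded in $C^1$. For large $M$ this $v$ solves the truncated equation, so it extends beyond $T^*$, and so does $u$. This contradicts maximality.

Finally, cover $[0,T]$ by finitely many overlapping intervals on which the transform $v$ of $u$ satisfies $\|v\|_{C^1}\le M$ and the construction applies to all $\bZ^n$ with $n$ large. On each interval in turn, the truncated solutions $v^n$ are bounded in $C^1(I;C^l)$ for all $l$. They converge to $v$ by (F3), compactness and uniqueness. Hence the truncation is inactive for large $n$, and Lemma \ref{lem:transform}(ii) applies with uniform constants.
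\end{proof}

\section{A priori estimates for folded surfaces}\label{sec:sheets}

No rough path appears in this section. By a \emph{surface} we mean a set $\Sigma=\{F=0\}\subset I\times\R^d\times\R$, where $F$ and $\nabla_{(y,\eta)}F$ are continuous, $\nabla_{(y,\eta)}F\neq0$ on $\Sigma$, and the projection $\Sigma\to I\times\R^d$ is onto and proper. The \emph{slope} at a point is $|\nabla_yF|/|\partial_\eta F|\in[0,\infty]$. For a centre $(t_0,y_0)$ let
$$
Q(h,R)=[t_0-h,t_0]\times\bar B_R(y_0),\qquad Q_r=Q(r^2,r).
$$
We write $\osc_Q\Sigma$ for the oscillation of the height $\eta$ on the part of $\Sigma$ above $Q$. Fix $\eps_0\in(0,\frac14)$ with $(1+2\eps_0)^d\le\frac32(1-2\eps_0)^d$.

\begin{definition}\label{def:sheet}
A surface is a $(P,\nu,\mu)$-sheet over $Q$ if the following holds. We call its points of slope at most $P$ \emph{flat}.
\begin{enumerate}
\item[(S1)] Near each flat point above $Q$, the surface is the graph of a $C^{1,2}$ function $v$. At that point $|\partial_tv-A:\nabla^2v|\le\nu|\nabla v|^2+\mu$ for some matrix $\frac\lambda2\Id\le A\le\frac2\lambda\Id$.
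\item[(S2)] For each time $t$ of $Q$ there is a $C^1$ map $X_t:\R^{d+1}\to\R^d$, injective on $\Sigma_t$, with $|\nabla_yX_t-\Id|\le\eps_0$ and $|\partial_\eta X_t|\le\eps_0/P$.
\end{enumerate}
\end{definition}

Both conditions become weaker when $P$ decreases. No equation is imposed at points which are not flat.

\subsection{Decay of the oscillation}
\begin{proposition}\label{prop:osc}
Let $\Sigma$ be a $(P,\nu,\mu)$-sheet over $Q(h,4R)$, where $h\le R^2$. Suppose that $\osc_{Q(h,4R)}\Sigma\le m\le PR$ and $\nu m\le\nu_0$. Then
$$
\osc_{Q(h/16,R)}\Sigma\le\big(1-e^{-K_0R^2/h}\big)m+\mu h,
$$
where $K_0\ge1$ depends only on $d,\lambda,\nu_0$.
\end{proposition}
\begin{proof}
We may assume $m>0$. Dividing $(t,y,\eta)$ by $(R^2,R,m)$ turns the parameters into $(PR/m,\nu m,\mu R^2/m)$. So we may assume that the centre is the origin, $R=m=P=1$, $\nu\le\nu_0$, $h\le1$, and the heights above $Q(h,4)$ lie in $[0,1]$.

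\textbf{Step 1}. We count volumes. Let $E_-$ be the set of $(t,y)\in Q(h,1)$ above which there is a flat point with $\eta\le\frac13$. Define $E_+$ likewise with $\eta\ge\frac23$. Both sets are closed.

Fix $t$, and split these flat points of $\Sigma_t$ into countably many disjoint Borel pieces, each lying in a local graph $v$ and in one of the two height ranges. On each piece the map $y\mapsto X_t(y,v(y))$ has Jacobian at least $(1-2\eps_0)^d$. By (S2) the images of the pieces are disjoint and lie in the ball of radius $1+2\eps_0$ around $X_t(0,0)$. The area formula gives, for the time slices,
$$
|E_-(t)|+|E_+(t)|\le\tfrac32|B_1| .
$$
Let $I_0=(-h,-\frac34h)$. Replacing $\eta$ by $1-\eta$ if necessary, we find that the open set $D=(I_0\times B_1)\setminus E_-$ satisfies $|D|\ge\frac14|I_0||B_1|$.

\textbf{Step 2}. We build a supersolution with a source on $D$. On $[-h,0]\times B_3$ let
$$
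w(t,y)=\min\{\eta'+|y-y'|:(y',\eta')\in\Sigma_t,\ |y'|\le4\}.
$$
This function is lower semicontinuous, $1$-Lipschitz in $y$, takes values in $[0,1]$ and lies below $\Sigma$. Let $\phi$ touch $w$ from below at $(t,y)$ and let $(y',\eta')$ be a minimizer. Then $|\nabla\phi(t,y)|\le1$. Also $|y-y'|\le1$, so $|y'|<4$. By the definition of $w$, the graph of
$$
(s,x)\mapsto\phi(s,x+y-y')-|y-y'|
$$
touches $\Sigma$ from below at $(t,y',\eta')$. This point is therefore flat, and (S1) gives
\begin{equation}\label{super}
\partial_t\phi-\cM(\nabla^2\phi)\ge-\nu_0|\nabla\phi|^2-\mu\qquad\text{at }(t,y).
\end{equation}
If $y'\ne y$, then $\phi(t,\cdot)$ touches the cone $\eta'+|\cdot-y'|$ away from its vertex, so $|\nabla\phi(t,y)|=1$. If $y'=y$, there is a flat point of height $w(t,y)$ above $(t,y)$. Hence
\begin{equation}\label{alternative}
(t,y)\in D\quad\Longrightarrow\quad|\nabla\phi(t,y)|=1\ \text{ or }\ w(t,y)>\tfrac13 .
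\end{equation}
Put $\gamma=2(\nu_0+1)/\lambda$ and $\Theta(r)=1-e^{-\gamma r}$. Since $\Theta''=-\gamma\Theta'$, we get from \eqref{super}
$$
\partial_t\Theta(\phi)-\cM(\nabla^2\Theta(\phi))\ge\Theta'(\phi)(|\nabla\phi|^2-\mu)\ge\gamma e^{-\gamma}|\nabla\phi|^2-\gamma\mu .
$$
Let $\bar w=e^t\big(\Theta(w)+\gamma\mu(t+h)\big)\ge0$. This is a smooth increasing function of $w$, so test functions for $\bar w$ correspond to test functions for $w$. The factor $e^t$ adds a term which is at least $e^t\Theta(w)$. By \eqref{alternative} we conclude that
$$
\partial_t\bar w-\cM(\nabla^2\bar w)\ge c\,1_D\qquad\text{in }(-h,0]\times B_3 .
$$

\textbf{Step 3}. We spread the gain. Let $r=\sqrt h/4$. Cover $B_1$ by at most $Cr^{-d}$ balls of radius $r$ with centres in $B_1$. For one of them, $|D\cap(I_0\times B_r(y_1))|\ge cr^{d+2}$. Apply Theorem \ref{thm:Krylov} at scale $2r$ with vertex $(-h/2,y)$, for each $y\in B_r(y_1)$. This gives
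$$
\bar w(-h/2,\cdot)\ge ch\qquad\text{on }B_r(y_1).
$$
Given $(t_2,y_2)\in Q(h/16,1)$, let $e=(y_2-y_1)/(t_2+h/2)$, so that $|e|\le5/h$. Put $x=y-y_1-(t+h/2)e$ and $\chi=1-|x|^2/r^2$. Where $\chi>0$,
$$
\partial_t\chi^2-\cM(\nabla^2\chi^2)\le\frac{4\chi|e||x|}{r^2}-\frac{4\lambda|x|^2}{r^4}+\frac{8d\chi}{\lambda r^2}\le C(r^{-2}+|e|^2)\chi^2\le\frac{C}{h^2}\chi^2 .
$$
Here we used Young's inequality and $|x|^2/r^2=1-\chi$. So $ch\exp(-C(t+h/2)/h^2)\chi^2$ is a subsolution in the tube $\{\chi>0,\ -h/2<t\le t_2\}$, and it lies below $\bar w$ on the parabolic boundary. Therefore $\bar w(t_2,y_2)\ge ch\exp(-C/h)$.

Since $\bar w\le\gamma(w+\mu h)$, we obtain $w\ge\exp(-K_0/h)-\mu h$ on $Q(h/16,1)$. The heights of $\Sigma$ lie between $w$ and $1$, and the claim follows.
\end{proof}

\subsection{Improvement of flatness}\label{sec:flat}
Cylinders are now centred at the origin unless stated otherwise. Let $\mathcal S(\eps)$ be the class of $(1/\eps,0,\eps)$-sheets over $Q_1$ such that $|\eta|\le1$ above $Q_1$ and all the matrices $A$ in (S1) are within $\eps$ of one matrix $A_0$ with $\lambda\Id\le A_0\le\lambda^{-1}\Id$.

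\begin{proposition}\label{prop:flat}
There are $\eps_1>0$ and $C_1$, depending only on $d,\lambda$, with the following property. Let $\Sigma\in\mathcal S(\eps_1)$, with $|\nabla_yX_t-\Id|\le\eps_0/2$ in (S2). Then $\Sigma$ has exactly one point above the origin, and the slope there is at most $C_1$.
\end{proposition}

We first prove one step of the iteration.

\begin{lemma}\label{lem:flat}
There are $\eps_2>0$, $r\in(0,\frac14]$ and $C_2$, depending only on $d,\lambda$, such that for each $\Sigma\in\mathcal S(\eps_2)$ there is an affine function $\ell(y)$ with $|\nabla\ell|\le C_2$ and $|\eta-\ell(y)|\le r^{3/2}$ on $\Sigma$ above $Q_r$.
\end{lemma}
\begin{proof}
If $\partial_tv=A_0:\nabla^2v$ and $|v|\le1$ in $Q_{1/2}$, then $\ell(y)=v(0,0)+\nabla v(0,0)\cdot y$ satisfies $|\nabla\ell|\le C_2$ and $|v-\ell|\le C_2r^2$ on $Q_r$ for $r\le\frac14$. Fix $r$ with $C_2r^2\le\frac12r^{3/2}$. Suppose that the claim fails for $\Sigma^n\in\mathcal S(\eps^n)$ with $\eps^n\to0$. We may assume $A_0^n\to A_0$.

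Around any centre in $Q_{1/2}$, apply Proposition \ref{prop:osc} with $R=4^{-j}$ and $h=R^2$, for $j=2,3,\dots$. For each fixed $j$ the condition $m\le PR$ holds when $n$ is large. Thus, uniformly in the centre,
$$
\limsup_{n\to\infty}\osc_{Q(16^{-j},4^{1-j})}\Sigma^n\le2(1-e^{-K_0})^{j-2}.
$$
By the Arzel\`a-Ascoli argument, along a subsequence the lowest and highest heights of $\Sigma^n$ converge uniformly on $Q_{1/2}$ to the same continuous function $v$.

Let a smooth $\phi$ touch $v$ strictly from below at an interior point. Then vertical translates of $\phi$ touch $\Sigma^n$ from below at points converging to it, and these are flat for large $n$. Passing to the limit in (S1) gives $\partial_t\phi\ge A_0:\nabla^2\phi$. The same argument applies from above. So $v$ is a viscosity solution, hence a classical solution, of $\partial_tv=A_0:\nabla^2v$. Its function $\ell$ works for $\Sigma^n$ when $n$ is large, a contradiction.
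\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Let $1/\eps_1=4C_2+1/\eps_2$. We construct affine functions $\ell_j$ with $\ell_0=0$ and
$$
|\eta-\ell_j(y)|\le r^{3j/2}\ \text{ above }Q_{r^j},\qquad|\nabla\ell_{j+1}-\nabla\ell_j|\le C_2r^{j/2}.
$$
Given $\ell_0,\dots,\ell_j$, we have $|\nabla\ell_j|\le2C_2$. Let $\Sigma'$ be the image of $\Sigma$ under
$$
(t,y,\eta)\mapsto\big(r^{-2j}t,\ r^{-j}y,\ r^{-3j/2}(\eta-\ell_j(y))\big).
$$
A point of $\Sigma'$ of slope at most $1/\eps_2$ comes from a point of slope at most $2C_2+1/\eps_2\le1/\eps_1$. There (S1) holds with the same $A$ and with $\mu=r^{j/2}\eps_1\le\eps_2$. The map $X'(y,\eta)=r^{-j}X(r^jy,\ell_j(r^jy)+r^{3j/2}\eta)$ satisfies
$$
|\nabla_yX'-\Id|\le\tfrac12\eps_0+2C_2\eps_0\eps_1\le\eps_0,\qquad|\partial_\eta X'|\le\eps_0\eps_2 .
$$
So $\Sigma'\in\mathcal S(\eps_2)$, and Lemma \ref{lem:flat} provides $\ell_{j+1}$.

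The $\ell_j$ converge to an affine function $\ell$ with $|\nabla\ell|\le2C_2$, and $|\eta-\ell(y)|\le C|y|^{3/2}$ on $\Sigma_0$ for $|y|\le1$. Hence the only point above the origin has height $\ell(0)$, and its tangent plane is the graph of $\ell$.
\end{proof}

\section{Global well-posedness}\label{sec:global}

The next estimate depends on the solution only through its supremum norm.

\begin{theorem}\label{thm:gradient}
Let $T$ be a regular time of $\bZ$, let $0\le T_0<T$ and $M>0$. There are $h>0$ and $C<\infty$ such that every solution of \eqref{RPDE} on $[T_0,T)$ with $|u|\le M$ satisfies $|\nabla u|\le C$ on $[T-h,T)\times\T^d$.
\end{theorem}
\begin{proof}
Take $t_*=T$ and let $\Sigma$ be as in Lemma \ref{lem:transform}. By (F1), for a suitable $C\ge1$,
$$
\delta(h):=C(\omega_T(h)+\sqrt h)\ge\sup_{T-h\le t\le T}\|\Psi_t-\mathrm{id}\|_{C^2}.
$$
Let $c_1=\frac12\min(c_0,\eps_0)$ and $h_j=16^{-j}$. Choose $j_0\ge1$ with $h_{j_0}\le T-T_0$ and $\delta(h_{j_0})\le c_1$. On $[T-h_{j_0},T)$ the defining function $F$ satisfies $|F-\eta|\le M+1$. So $\Sigma$ is a surface, with oscillation at most $M'=2M+2$. The map $X_t$ is injective on $\Sigma_t$, because $\Psi_t(\Sigma_t)$ is a graph. By Lemma \ref{lem:transform} and \eqref{bounds}, for $j\ge j_0$,
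$$
\Sigma\text{ is a }(c_1/\delta(h_j),C,C)\text{-sheet over }[T-h_j,T)\times\R^d .
$$

\textbf{Step 1}. For an integer $k\ge1$ let $\mathcal J_k=\{j\ge j_0:\delta(h_j)\le k4^{-j}\}$. We claim that
\begin{equation}\label{count}
\sup_k e^{-Kk^2}\#\mathcal J_k=\infty\qquad\text{for every }K>0 .
\end{equation}
Otherwise
$$
\sum_{j\ge j_0}\exp\big(-2K\delta(h_j)^2/h_j\big)\le\sum_{k\ge1}\#\mathcal J_k\,e^{-2K(k-1)^2}<\infty .
$$
For $h\in[h_j,16h_j]$ we have $\delta(h_j)^2/h_j\le C(1+\omega_T(h)^2/h)$. So \eqref{test} would hold, although $T$ is regular.

\textbf{Step 2}. Let $j_1<\dots<j_n$ belong to $\mathcal J_k$. Put $\Lambda=M'/c_1$ and $R_i=\Lambda k4^{-j_i}$. Let $m_i\le M'$ be the supremum over $y_0$ of the oscillation of $\Sigma$ over $[T-h_{j_i},T)\times\bar B_{4R_i}(y_0)$. Since $c_1R_i/\delta(h_{j_i})\ge M'$, Proposition \ref{prop:osc} applies on $[T-h_{j_i},t_0]$ with $\nu_0=CM'$. We let $t_0\uparrow T$ and use $h_{j_{i+1}}\le h_{j_i}/16$, $4R_{i+1}\le R_i$ and $j_i\ge i$. This gives
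$$
m_{i+1}\le(1-\theta)m_i+C16^{-i},\qquad\theta=e^{-K_0\Lambda^2k^2}\le\tfrac12 .
$$
Hence $m_n\le m:=C_3(1-\theta)^n$, where $C_3\ge1$ does not depend on $k$, $n$ or $u$.

\textbf{Step 3}. Let $r=\frac124^{-j_n}$. Then $r\le m$, and $\delta:=\delta(4r^2)\le2kr$. Take any $(t_0,y_0,\eta_0)\in\Sigma$ with $t_0\ge T-2r^2$, and rescale by
$$
(t,y,\eta)\mapsto\Big(\frac{t-t_0}{r^2},\ \frac{y-y_0}r,\ \frac{\eta-\eta_0}m\Big).
$$
The new surface has heights in $[-1,1]$ above $Q_1$. A point above $Q_1$ of slope at most $1/\eps_1$ has original slope $|p|\le m/(r\eps_1)$, so $\delta(1+|p|)\le Ckm$. If $km$ is small, \eqref{PDE} holds at this point. By \eqref{bounds}, its matrix and its rescaled source satisfy
$$
|\tilde a-a(y_0,\eta_0)|\le Ckm,\qquad\frac{r^2}m|\tilde f|\le Cm .
$$
The rescaled map $X$ satisfies $|\nabla_yX-\Id|\le2km$ and $|\partial_\eta X|\le\delta m/r\le2km$. So there is $c_2>0$, independent of $k$ and $n$, such that Proposition \ref{prop:flat} applies if $km\le c_2$.

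This condition holds as soon as $n\ge e^{K_0\Lambda^2k^2}\log(C_3k/c_2)$. By \eqref{count}, some $\mathcal J_k$ has that many elements. For this choice, every point of $\Sigma$ with $t\ge T-2r^2$ has slope at most $C_1m/r$. Lemma \ref{lem:transform} and \eqref{bounds} now give $|\nabla u|\le C(1+m/r)$ on $[T-2r^2,T)$.
\end{proof}

\begin{theorem}\label{thm:global}
Under Assumptions \ref{asm}, the lifetime of the maximal solution of \eqref{RPDE} is infinite or is a singular time of $\bZ$. In particular, if $\bZ$ has no singular time, there is a unique global solution for every $u_0\in C^\infty(\T^d)$.
\end{theorem}
\begin{proof}
If $T^*$ is finite, then $u$ is bounded and $\nabla u$ is unbounded by Proposition \ref{prop:local}. By Theorem \ref{thm:gradient}, $T^*$ is not regular.
\end{proof}

We return to the Fokker-Planck equation.

\begin{assumption}\label{asm:FP}
Each of $c=\sigma,b,\beta_k$ is smooth on $\T^d\times\R$, with $|\nabla_x^i\partial_\xi^jc|\le C_{ij}(1+|\xi|)^{-j}$ for all $i,j\ge0$. The matrix $\partial_\xi(\xi\sigma\sigma^T)$ is uniformly positive definite.
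\end{assumption}

Solutions of \eqref{FP} are understood as in Definition \ref{def:sol}, with $G_k(\rho)=-\Div(\beta_k(x,\rho)\rho)$.

\begin{corollary}\label{cor:FP}
Under Assumptions \ref{asm:FP}, Proposition \ref{prop:local} and Theorem \ref{thm:global} hold for \eqref{FP}. If $\rho_0$ is a probability density, then so is $\rho_t$.
\end{corollary}
\begin{proof}
Put $\rho=\sinh u$. This substitution conjugates the characteristic flows and preserves \eqref{split}, hence the notion of solution. The equation for $u$ is \eqref{RPDE} with
$$
a=\tfrac12\partial_\xi(\xi\sigma\sigma^T),\qquad V_k=\partial_\xi(\xi\beta_k),\qquad g_k=-\tanh u\,\Div_x\beta_k,
$$
evaluated at $\xi=\sinh u$. The function $f$ is a quadratic polynomial in $\nabla u$ with bounded smooth coefficients. So Assumptions \ref{asm} hold.

Comparison with the zero solution gives $\rho\ge0$. All of $L\rho$ and $G_w(\rho)$ are divergences. Thus $\int\rho_t$ has increments of order $|t-s|^\zeta$ and is constant.
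\end{proof}

\section{The McKean-Vlasov equation}\label{sec:MKV}

Let $\alpha\in(\frac13,\frac12]$ and let $W$ be a Brownian motion on a filtered probability space. Let $x_0$ be $\mathcal F_0$-measurable, with a smooth density $\rho_0$ modulo $\mathbb Z^d$. A path $Y$ is \emph{controlled} with derivative $Y'$ if $Y'$ is $\alpha$-H\"older and $Y_t-Y_s-Y'_sZ_{st}=O(|t-s|^{2\alpha})$.

We use three facts from \cite[Section 4]{FHL}. Consider a rough stochastic differential equation with bounded Lipschitz drift and diffusion, whose rough vector fields are deterministic and controlled in every $C_b^l$. It has a unique strong solution. This solution depends continuously in $L^2$ on the coefficients and on $\bZ$, and it satisfies the rough It\^o formula.

\begin{definition}
An adapted process $x$ solves \eqref{MKV} on $[0,T]$ if the following holds.
\begin{enumerate}
\item[(i)] Modulo $\mathbb Z^d$, the variable $x_t$ has a smooth density $\rho_t$, and $\rho$ is controlled in every $C^l$ with derivative $(G_k(\rho))_k$.
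\item[(ii)] The process solves the rough stochastic differential equation with coefficients $b(\cdot,\rho_t)$, $\sigma(\cdot,\rho_t)$ and $\beta_k(\cdot,\rho_t)$, the last having derivative $(\partial_\xi\beta_k(\cdot,\rho_t)G_j(\rho_t))_j$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:MKV}
Let Assumptions \ref{asm:FP} hold and let $T<T^*$, the lifetime of the solution $\rho$ of \eqref{FP}. Then \eqref{MKV} has a unique solution on $[0,T]$, and its density is $\rho$. In particular the solution is global if $\bZ$ has no singular time.
\end{theorem}
\begin{proof}
Let $x$ solve the equation in (ii) with the coefficients built from $\rho$. Take smooth paths with $\bZ^n\to\bZ$ and define $\rho^n$ and $x^n$ accordingly. Both $\rho^n$ and the law of $x^n$ solve the same classical linear Fokker-Planck equation on $\T^d$ with smooth coefficients, so they coincide. By Proposition \ref{prop:local} and interpolation, the coefficients built from $\rho^n$ converge in the controlled norms of any exponent $\alpha'\in(\frac13,\alpha)$. Hence $x^n\to x$, and $x_t$ has density $\rho_t$.

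Conversely, let $\bar x$ be a solution with density $\bar\rho$. Apply the It\^o formula to $\phi\in C^\infty(\T^d)$, take expectations and integrate by parts. This gives
$$
\langle\bar\rho_t-\bar\rho_s,\phi\rangle=\int_s^t\langle L\bar\rho_r,\phi\rangle\,dr+\int_s^t\langle G_k(\bar\rho_r),\phi\rangle\,d\bZ^k_r ,
$$
where the last integrand has derivative
$$
\langle(\beta_k+\bar\rho\,\partial_\xi\beta_k)G_j(\bar\rho),\nabla\phi\rangle=\langle G_{jk}(\bar\rho),\phi\rangle .
$$
By (i), $G_k(\bar\rho)$ is controlled in every $C^l$, so the identity holds in every $C^l$. The usual estimate for rough integrals shows that $\bar\rho$ is a solution of \eqref{FP}. Thus $\bar\rho=\rho$, and then $\bar x=x$.
\end{proof}

\section{Shocks}\label{sec:shocks}

Let $d=1$, and let $Z$ be a real-valued H\"older path with $Z_0=0$. Consider the viscous Burgers equation
\begin{equation}\label{Burgers}
\partial_t\rho=\kappa\,\partial_x^2\rho-\rho\,\partial_x\rho\,\dot Z,\qquad0\le\rho_0\le2 .
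\end{equation}
Solutions stay in $[0,2]$ by comparison. So this is \eqref{FP} with $\sigma=\sqrt{2\kappa}$, $b=0$ and any $\beta\in C_c^\infty(\R)$ equal to $\xi/2$ on $[0,2]$.

\subsection{A barrier}
\begin{proposition}\label{prop:shock}
There is an absolute constant $c_3>0$ with the following property. Let $s\in C^1((0,T])$ be positive with $hs'(h)\ge s(h)/4$, and put $A(h)=s(h)^2/(2048\kappa h)$. Suppose that
\begin{equation}\label{hyp}
\int_0^Te^{-A(h)}\frac{dh}h\le\log2,\qquad\kappa T\le c_3,\qquad\sup_{[0,T]}|Z|<c_3,
\end{equation}
and that $Z_T-Z_t\ge s(T-t)$ for $0\le t<T$. Let $u_0\in C^\infty(\T)$ be odd, with
$$
0\le u_0\le1\text{ on }[0,\tfrac12],\qquad u_0=1\text{ on }[\tfrac18,\tfrac38],\qquad u_0(x)\ge\tfrac12\tanh\frac{s(T)x}{64\kappa T}\text{ on }[0,\tfrac14].
$$
Then the solution of \eqref{Burgers} with $\rho_0=1-u_0$ has $T^*\le T$.

Moreover, let $\rho^n$ be driven by smooth paths $Z^n$ with $Z^n_0=0$ and $Z^n\to Z$ uniformly. Then every $L^1$ limit point of $\rho^n_T$ is at least $\frac54$ on $(Z_T-\frac14,Z_T)$ and at most $\frac34$ on $(Z_T,Z_T+\frac14)$.
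\end{proposition}
\begin{proof}
By the stability in Proposition \ref{prop:local}, it suffices to prove the last statement. Let $\eps_n=\sup_{[0,T]}|Z^n-Z|$, with $n$ so large that $|Z^n|\le c_3$. The function $u(t,x)=1-\rho^n(t,x+Z^n_t)$ is a classical solution of
\begin{equation}\label{odd}
\partial_tu=\kappa\,\partial_x^2u+u\,\partial_xu\,\dot Z^n .
\end{equation}
It is odd and periodic, so it vanishes at $x=0$ and $x=\frac12$.

\textbf{Step 1}. We show that $u(t,\frac14)\ge\frac12$. Fix a smooth $\phi:\R\to[0,1]$, supported in $[\frac18,\frac38]$ and equal to $1$ on $[\frac3{16},\frac5{16}]$. Choose $c_3\le\frac1{16}$ with $c_3\|\phi'\|_\infty\le\frac12$ and $4c_3\|\phi''\|_\infty\le\frac12$. The relation
$$
U=\phi(x+Z^n_tU)-4\|\phi''\|_\infty\kappa t
$$
defines a smooth function $U(t,x)$ with $|U|\le1$. It satisfies
$$
\partial_tU-U\partial_xU\,\dot Z^n=-\frac{4\kappa\|\phi''\|_\infty}{1-Z^n\phi'}\le\frac{\kappa\phi''}{(1-Z^n\phi')^3}=\kappa\,\partial_x^2U .
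$$
Also $U\le u$ on the parabolic boundary of $[0,T]\times[0,\frac12]$. Hence $u(t,\frac14)\ge U(t,\frac14)\ge\frac12$.

\textbf{Step 2}. We compare $u$ with a sheared viscous shock profile whose width tends to zero. Write $h=T-t$ and let
$$
\ell(t)=\frac{64\kappa h}{s(h)},\qquad m(t)=\frac12\exp\Big(-\int_h^Te^{-A(r)}\frac{dr}r\Big)\in[\tfrac14,\tfrac12],
$$
$$
Y(t,\xi)=\big(Z_T+\eps_n-Z^n_t-s(h)\big)\xi+\ell(t)\artanh\frac{\xi}{m(t)},\qquad0\le\xi<m(t).
$$
The first bracket is nonnegative, so $Y(t,\cdot)$ increases from $0$ to $\infty$. Its inverse $\underline u(t,\cdot)$ is a subsolution of \eqref{odd} provided
\begin{equation}\label{hodograph}
\partial_tY+\xi\dot Z^n\ge\kappa\,\partial_\xi^2Y/(\partial_\xi Y)^2 .
\end{equation}
Put $z=\xi/m$. Dropping the bracket from $\partial_\xi Y$ shows that the right hand side is at most $2\kappa z/\ell=zs/(32h)$. Since $\dot\ell\ge-\ell/h$ and $\dot m=-me^{-A}/h$, the left hand side is at least
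$$
\frac{zs}{16h}-\frac\ell h\artanh z+\frac\ell h\,\frac{ze^{-A}}{1-z^2}.
$$
Comparing power series, and then using $\log r\le r-1$, we have
$$
\artanh z\le z\Big(1+\log\frac1{1-z^2}\Big)\le z\Big(A+\frac{e^{-A}}{1-z^2}\Big).
$$
As $\ell A=s/32$, the left hand side of \eqref{hodograph} is at least $zs/(32h)$. This proves \eqref{hodograph}.

We have $\underline u(t,0)=0$, $\underline u\le\frac12$ and $\underline u(0,x)\le\frac12\tanh(x/\ell(0))$. By Step 1 and comparison, $\underline u\le u$ on $[0,T)\times[0,\frac14]$. Since $s$ is increasing, \eqref{hyp} forces $s(h)/\sqrt h\to\infty$ as $h\to0$. So $\ell(t)\to0$ as $t\uparrow T$, and $\limsup_{t\uparrow T}Y(t,\xi)\le2\eps_n\xi$ for $\xi<\frac14$. Therefore $u(T,\cdot)\ge\frac14$ on $(\eps_n,\frac14]$. Oddness gives the bound on the other side, and we let $n\to\infty$.
\end{proof}

\subsection{Sharpness of the criterion}
\begin{theorem}\label{thm:monotone}
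Let $Z$ be a monotone real-valued H\"older path. All equations \eqref{FP} satisfying Assumptions \ref{asm:FP} have global solutions for all smooth probability densities if and only if $Z$ has no singular time.
\end{theorem}
\begin{proof}
One direction is Corollary \ref{cor:FP}. For the other, let $T$ be singular. A nonzero factor in front of $Z$ can be absorbed in $\beta$. So we may assume that $Z$ is nondecreasing, $Z_0=0$ and $Z_T<c_3$. Let $\omega(h)=Z_T-Z_{T-h}$, which is comparable to $\omega_T(h)$. Put $h_j=2^{-j}T$ and $k_j=\omega(h_j)/\sqrt{h_j}$. By \eqref{test}, $\inf_jk_j>0$ and $\sum_je^{-Kk_j^2}<\infty$ for some $K$. Define
$$
s_0(h)=h^{1/4}\inf_{h\le r\le T}r^{-1/4}\omega(r),\qquad s(h)=2\int_{1/2}^1s_0(\theta h)\,d\theta .
$$
Then $s$ is $C^1$, $h^{-1/4}s(h)$ is nondecreasing, and $s_0(h/2)\le s(h)\le\omega(h)$. Moreover
$$
\frac{s_0(h_j)^2}{h_j}\ge2^{-1/2}\min_{i\le j}2^{(j-i)/2}k_i^2,\qquad\sum_i\sum_{j\ge i}\exp\big(-K2^{(j-i)/2}k_i^2\big)\le C\sum_ie^{-Kk_i^2}<\infty .
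$$
So $\int_0^T\exp(-K's(h)^2/h)\,dh/h<\infty$ for some $K'$. By dominated convergence \eqref{hyp} holds for small $\kappa$, and Proposition \ref{prop:shock} applies.
\end{proof}

\begin{remark}
Let $\omega$ be a concave modulus of continuity bounded by a positive power of $h$. The bound $|\bZ_{st}|\le C\omega(t-s)$ guarantees global smooth solutions if and only if $\int_0^1e^{-K\omega(h)^2/h}\,dh/h=\infty$ for all $K$. For necessity, take $Z_t=\omega(1)-\omega((1-t)_+)$. In particular $\omega(h)=o(\sqrt{h\log\log(1/h)})$ is enough, and $o$ cannot be replaced by $O$.
\end{remark}

\begin{theorem}\label{thm:fbm}
Let $Z$ be a fractional Brownian motion with Hurst index $H\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $H\ge\frac12$, and let $Z$ have finitely many components and its canonical geometric lift. There is an event of probability one on which every equation \eqref{RPDE} satisfying Assumptions \ref{asm}, and every equation \eqref{FP} satisfying Assumptions \ref{asm:FP}, has a global solution for every smooth initial value.
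\item[(ii)] Let $H<\frac12$ and let $Z$ be real-valued. For all $\kappa,\eps>0$ there is a deterministic smooth probability density $\rho_0$ for which \eqref{Burgers} satisfies $P(T^*\le\eps)\ge1-\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $\omega_T(h)\le k\sqrt h$, the interval $[h/2,h]$ contributes at least $e^{-2Kk^2}\log2$ to \eqref{test}. So $T$ is regular whenever $\liminf_{h\to0}\omega_T(h)/\sqrt h<\infty$. Almost surely this holds for all $T$, by H\"older continuity if $H>\frac12$ and by Lemma \ref{lem:BM} if $H=\frac12$.

(ii) Fix $\gamma\in(\max(H,\frac14),\frac12)$. By Lemma \ref{lem:record} there is $n$ such that the following has probability at least $1-\eps$: we have $\sup_{[0,1]}|Z|\le n$, and some $T\in[1/n,1]$ satisfies $Z_T-Z_t\ge(T-t)^\gamma/n$ on $[0,T]$. Let $\tau>0$. By self-similarity, with the same probability $\sup_{[0,\tau]}|Z|\le n\tau^H$ and some $T\in[\tau/n,\tau]$ satisfies
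$$
Z_T-Z_t\ge s(T-t)\ \text{ on }[0,T],\qquad s(h)=n^{-1}\tau^H(h/\tau)^\gamma .
$$
The integral in \eqref{hyp} is at most
$$
\int_0^1\exp\Big(-\frac{\tau^{2H-1}r^{2\gamma-1}}{2048\kappa n^2}\Big)\frac{dr}r,
$$
which tends to $0$ with $\tau$. So \eqref{hyp} holds for a small deterministic $\tau\le\eps$. Since $s(T)/T$ is bounded on $[\tau/n,\tau]$, one $u_0$ is admissible in Proposition \ref{prop:shock} for all these $T$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Brownian motion has no singular time}
\begin{lemma}\label{lem:BM}
Let $B$ be a finite-dimensional Brownian motion. There is a constant $k$ such that, almost surely, for every $T>0$ one has $\osc_{[T-4^{-j},T]}B\le k2^{-j}$ for infinitely many $j$.
\end{lemma}
\begin{proof}
This is a standard union bound. Extend $B$ to a two-sided Brownian motion. For $n\ge1$ and $t\in4^{-n}\mathbb Z\cap[0,n]$ let
$$
O_i=2^i\osc_{[t-2\cdot4^{-i},\,t-2\cdot4^{-i-1}]}B\quad(1\le i<n),\qquad O_n=2^n\osc_{[t-2\cdot4^{-n},\,t]}B .
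$$
These variables are independent and $Ee^{O_i}\le C$. So $P(\sum_iO_i>kn/4)\le8^{-n}$ for a suitable $k$. By the Borel-Cantelli lemma, almost surely $\sum_iO_i\le kn/4$ for all large $n$ and all such $t$. For $T\in[t-4^{-n},t]$ we then have
$$
\sum_{j=1}^n2^j\osc_{[T-4^{-j},T]}B\le\sum_{j=1}^n\sum_{i=j}^n2^{j-i}O_i\le\frac{kn}2 .
$$
Hence at least half of the indices $j\le n$ have the required property.
\end{proof}

\subsection{Records of fractional Brownian motion}
Molchan \cite{Mo} proved that $P(\sup_{[0,R]}Z\le1)=R^{H-1+o(1)}$ as $R\to\infty$. The covering bound below is the upper bound for the dimension of the record set, which is computed in \cite{BCSW}.

\begin{lemma}\label{lem:record}
Let $Z$ be a real-valued fractional Brownian motion and let $H<\gamma<1$. Almost surely there are $T\in(0,1]$ and $c>0$ with $Z_T-Z_t\ge c(T-t)^\gamma$ for all $t\in[0,T]$.
\end{lemma}
\begin{proof}
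Let $M_t=\sup_{[0,t]}Z$, and note that $M_1>0$ almost surely. Fix $\theta>0$ with $H+2\theta<\gamma$. Let $\tau=2^{-n}$, and let $N_n$ be the number of intervals $I_i=[(i-1)\tau,i\tau]\subset[0,1]$ on which $M$ is not constant.

If $I_i$ is such an interval, then either $\osc_{I_i}Z>\tau^{H(1-\theta)}$, or $Z_t-Z_{i\tau}\le\tau^{H(1-\theta)}$ for all $t\le i\tau$. The first event has probability $O(\tau)$ by Gaussian concentration. By time reversal, scaling and Molchan's theorem, the second has probability at most $C(i\tau^\theta)^{H+\theta-1}$. Summing over $i$ gives $EN_n\le C\tau^{-H-2\theta}$.

Let $D_n$ be the set of $T\le1$ with $M_T-M_{(T-\tau)_+}\le\tau^\gamma$. For $T\in D_n\cap I_i$ we have $M_T-M_{(i-1)\tau}\le\tau^\gamma$. So the measure $dM$ gives $D_n$ mass at most $N_n\tau^\gamma$, which is almost surely summable in $n$. Thus $dM$-almost every $T$ lies in only finitely many $D_n$. Also, $dM$-almost every $T$ is the first time at which $Z$ reaches the level $M_T$. For $T$ with both properties, $Z_T-Z_t\ge M_T-M_t$. The right hand side is positive on $[0,T)$ and at least $((T-t)/2)^\gamma$ for $t$ near $T$.
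\end{proof}

\end{document}
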